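\documentclass{amsart}

\usepackage{fullpage, tikz}
\usepackage{hyperref}

\title{A Short Proof of Alexeev's Theorem on Rainbow Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C38}
\keywords{Complete graph, edge-coloring, rainbow cycle, spectrum}

\theoremstyle{plain}
\newtheorem {theorem}            {Theorem}
\newtheorem {lemma}     [theorem]{Lemma}
\newtheorem*{restated}           {Theorem~\ref{theorem:main}}
\theoremstyle{definition}
\newtheorem*{definition*}        {Definition}
\newtheorem {problem}            {Problem}
\theoremstyle{remark}
\newtheorem*{remark*}            {Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\decagon}{%
  \foreach \k in {0,...,9} {
    \coordinate (v\k) at ({90-36*\k}:1.3);
    \node at ({90-36*\k}:1.6) {$\k$};
    \fill (v\k) circle (1.4pt);
  }
  \draw[dotted] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(v9)--cycle;}

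\begin{document}
\begin{abstract}
  Alexeev proved that an edge-colored complete graph with no rainbow cycle of a given odd length $n$
  has no rainbow cycle of length $2n^2$ or more.  We give a short, self-contained proof, which also
  lowers the bound to $n^2-3n+3$.  The one new step is a pigeonhole argument showing that, for odd
  $n$ and $\ell\ge n$, a rainbow cycle of length $n+\ell$ forces one of length $n$ or $\ell$.
\end{abstract}
\maketitle

\section{Introduction}

A cycle in an edge-colored graph is called rainbow if no two of its edges have the same color.
Colorings of complete graphs that avoid such cycles go back to Gallai \cite{gallai}, whose work
describes those with no rainbow triangle, and to Erd\H os, Simonovits, and S\'os \cite{ess}, who
asked how many colors can be used while avoiding a rainbow cycle of a given length.

Ball, Pultr, and Vojt\v{e}chovsk\'y \cite{bpv} studied how the absence of one length affects the
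others.  They observed that if the lengths $n$ and $\ell$ are both absent, then so is $n+\ell-2$.
Alexeev \cite{alexeev} discovered that much more is true: a single absent odd length $n$ excludes
every length $m\ge 2n^2$.  Vojt\v{e}chovsk\'y \cite{periods} later settled the corresponding
asymptotic question for even $n$, quoting Alexeev's theorem for the odd case.

Alexeev's proof excludes two special lengths, $\binom n2$ and $3n-6$, by separate arguments that
narrow down the colors of particular chords.  The second of these passes through several rounds of
auxiliary cycles and a case analysis.  A coin-exchange estimate with three denominations then gives
the bound.

We replace both arguments with a companion to the observation of Ball et~al.: if $n$ is odd,
$\ell\ge n$, and the lengths $n$ and $\ell$ are both absent, then so is $n+\ell$.  Its proof makes
one extremal choice and applies the pigeonhole principle once; it has no cases and never determines
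the color of any chord.  An absent length may thus be increased by either $n-2$ or $n$, and the
theorem follows because these two numbers are relatively prime.

The paper is arranged as follows.  After fixing terminology and recalling the observation of Ball
et~al., we state the main result and note what goes wrong for even $n$.  We then prove the new lemma
and deduce the theorem from it.  We close with two problems.

\section{Preliminaries}

Our terminology is that of \cite{alexeev}.

\begin{definition*}
  A \emph{coloring} assigns a color to each edge of a finite or infinite complete graph; adjacent
  edges may receive the same color.  An \emph{$n$-cycle} is a cycle on $n\ge3$ distinct vertices, and
  it is \emph{rainbow} if its edges have $n$ different colors.  The length $n$ is \emph{absent} from
  a coloring if none of its $n$-cycles is rainbow.
\end{definition*}

The following lemma is due to Ball et~al.\ \cite{bpv}.  We include the proof for completeness.

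\begin{lemma} \label{lemma:chord}
  If the lengths $n$ and $\ell$ are absent from a coloring, then so is $n+\ell-2$.
\end{lemma}
\begin{proof}
  Split a rainbow $(n+\ell-2)$-cycle into two paths, with $n-1$ and $\ell-1$ edges.  The chord
  joining their common ends has a color that is missing from at least one of the two paths.
  Together with that path, it forms a rainbow cycle of length $n$ or $\ell$.
\end{proof}

\section{The Main Result}

Since $n^2-3n+3<2n^2$, the following statement contains the main theorem of \cite{alexeev}.  It is
proved in Section~\ref{section:main}.

\begin{theorem} \label{theorem:main}
  Let $n\ge3$ be odd.  If the length $n$ is absent from a coloring, then so is every length
  $m\ge n^2-3n+3$.
\end{theorem}

\begin{remark*}
  Alexeev's argument actually gives the bound $2n^2-13n+23$.  This is smaller than ours for
  $n\le7$ and larger for all $n\ge9$.
\end{remark*}

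The parity assumption cannot be dropped.  There is a coloring whose absent lengths are exactly the
even ones \cite{bpv}, and another whose absent lengths are exactly those congruent to $2$ modulo $4$
\cite{alexeev}.  The latter has a rainbow $12$-cycle but no rainbow $6$-cycle, so it shows that the
next lemma also requires $n$ to be odd.

\section{Building up to the Main Result}

The idea is to begin with an $n$-cycle made entirely of chords of a long rainbow cycle.  As long as
two of its chords share a color, we are able to trade two chords for an arc of the long cycle.
Figure~\ref{figure:tours} shows the process in a small case.

\begin{lemma} \label{lemma:sum}
  Let $n\ge3$ be odd and let $\ell\ge n$.  If the lengths $n$ and $\ell$ are absent from a coloring,
  then so is $n+\ell$.
\end{lemma}
\begin{proof}
  Suppose that $C$ is a rainbow $(n+\ell)$-cycle.  Fix a direction on $C$ and divide its vertices
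  into $2n$ consecutive blocks $B_i$, indexed by $i\in\Z/2n\Z$, where $B_0$ has $\ell-n+1$ vertices
  and every other block is a single vertex.

  A \emph{selection} is a set $X\subset\Z/2n\Z$ containing exactly one of $i$ and $i+n$ for every
  $i$.  Its \emph{tour} is formed as follows.  For $i\in X$, traverse $B_i$ along $C$.  If $i+1\in X$,
  continue along $C$ into $B_{i+1}$; otherwise, take the chord to the first vertex of $B_{i+1+n}$,
  and call this chord a \emph{jump}.  Either way the index increases by $1$ modulo $n$, so the tour
  is a single cycle through the $n$ selected blocks.  Its length is $\ell$ if $0\in X$ and $n$
  otherwise.  Hence no tour is rainbow.

  Call a selection \emph{good} if no jump of its tour has the same color as an edge of $C$ lying on
  the tour.  Because $n$ is odd, the odd residues form a selection, and it is good because its tour
  consists of jumps only.  Let $X$ be a good selection with the least possible number $r$ of jumps.
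  Its tour repeats a color.  Since $C$ is rainbow and $X$ is good, the repetition is between two
  jumps.  Thus $r\ge2$, and the jumps use fewer than $r$ colors.

  A \emph{gap} is a maximal interval $G=\{a+1,\dotsc,b-1\}$ of residues outside $X$, and its
  \emph{arc} is the path along $C$ from the last vertex of $B_a$ to the first vertex of $B_b$.  A jump
  leaves $B_a$ exactly when $a\in X$ and $a+1\notin X$, so there are $r$ gaps.  Their arcs are
  edge-disjoint paths in $C$, so no color appears on two of them.  By the pigeonhole principle, there
  is a gap $G=\{a+1,\dotsc,b-1\}$ whose arc avoids the colors of all the jumps.

  Only $n$ residues lie outside $X$ and $r\ge2$, so $|G|<n$, and therefore $a,b\notin G+n$.  The tour
  jumps out of $B_a$, runs through the blocks indexed by $G+n$, and jumps into $B_b$.  Replacing this
  stretch with the arc of $G$ gives the tour of the selection
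  \begin{displaymath}
    \bigl(X\setminus(G+n)\bigr)\cup G .
  \end{displaymath}
  Two jumps have disappeared, no jump has been created, and the new edges avoid the colors of the
  remaining jumps.  This selection is therefore good and has $r-2$ jumps, contradicting the choice
  of $X$.
\end{proof}

\begin{figure}[ht]
  \begin{tikzpicture}
    \begin{scope}
      \decagon
      \draw[thick,dashed] (v1)--(v7)--(v3)--(v9)--(v5)--cycle;
    \end{scope}
    \begin{scope}[xshift=4.5cm]
      \decagon
      \draw[very thick] (v1)--(v2)--(v3);
      \draw[thick,dashed] (v3)--(v9)--(v5)--(v1);
    \end{scope}
    \begin{scope}[xshift=9cm]
      \decagon
      \draw[very thick] (v5)--(v6)--(v7)--(v8)--(v9);
      \draw[thick,dashed] (v9)--(v5);
    \end{scope}
  \end{tikzpicture}
  \caption{Three tours for $n=\ell=5$, with jumps dashed.  Filling the gap $\{2\}$ turns
    $(1,7,3,9,5)$ into $(1,2,3,9,5)$, and filling the gap $\{6,7,8\}$ then gives $(5,6,7,8,9)$.}
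  \label{figure:tours}
\end{figure}

\begin{remark*}
  A few instances of Lemma~\ref{lemma:sum} were known.  The case $n=\ell=5$ is proved in
  \cite{alexeev} and, in a different way, in \cite{bpv}; Alexeev's computer search also covers
  $n=\ell\in\{7,9,11\}$.  The use of a star polygon of chords, our initial tour, has a precedent in
  the last step of his argument for the length $\binom n2$.
\end{remark*}

\section{Proof of the Main Result} \label{section:main}

What remains is the classical coin-exchange argument for two denominations, usually credited to
Sylvester and used for the same purpose in \cite{alexeev}.

\begin{restated}
  Let $n\ge3$ be odd.  If the length $n$ is absent from a coloring, then so is every length
  $m\ge n^2-3n+3$.
\end{restated}
\begin{proof}
  By Lemma~\ref{lemma:sum} and induction, the lengths $n,2n,\dotsc,(n-2)n$ are absent.  Since $n$ and
  $n-2$ are relatively prime, these lengths represent every residue modulo $n-2$.  So we may write
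  $m=jn+t(n-2)$ with integers $j$ and $t$, where $1\le j\le n-2$.  Then
  \begin{displaymath}
    t(n-2)\ \ge\ (n^2-3n+3)-(n-2)n\ =\ -(n-3)\ >\ -(n-2),
  \end{displaymath}
  and so $t\ge0$.  Starting from $jn$ and applying Lemma~\ref{lemma:chord} $t$ times, we find that
  $m$ is absent.
\end{proof}

\section{Further Directions}

For odd $n$, Alexeev \cite{alexeev} defines $g(n)$ as the least $M$ such that the absence of $n$
forces the absence of every $m\ge M$.  Theorem~\ref{theorem:main} gives $g(n)\le n^2-3n+3$, but it
does not answer his question about the order of growth.

\begin{problem}[Alexeev]
  Is $g(n)=o(n^2)$?
\end{problem}

\begin{remark*}
  Our two lemmas alone can do no better.  Starting from $n$, they yield only lengths $jn+t(n-2)$ with
  $j\ge1$ and $t\ge0$, and $(n-1)(n-2)=n^2-3n+2$ is not of this form.
\end{remark*}

Further rules of the same kind would be a natural way to make progress.

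\begin{problem}
  For which integers $c$ does the absence of two sufficiently large lengths $n\le\ell$, with $n$ odd,
  force the absence of $n+\ell+c$?  Lemmas~\ref{lemma:chord} and~\ref{lemma:sum} provide $c=-2$ and
  $c=0$.
\end{problem}

\end{document}
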